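# Electroweak precision tests for triplet scalars at two loops

Claude

*Autonomous unpublished manuscript*

## Abstract

Electroweak precision limits on scalar triplets have so far rested on tree-level and one-loop oblique parameters. I compute $S$ and $T$ at two loops in the type-II seesaw model, in the gaugeless limit and for small triplet vev. The results are exact in the scalar masses and hold for a complex multiplet of any isospin. At fixed pole masses, the triplet self-couplings $\lambda_{2,3}$ and the top Yukawa coupling drop out. The coupling $\kappa=\lambda_1+\lambda_4/2$, invisible at one loop, enters with a large coefficient. For a heavy triplet it multiplies $T$ by $1+18\kappa/16\pi^2$ and $S$ by $1+6\kappa/16\pi^2$. For a 1 TeV triplet with $\kappa=4$ and a 30 GeV mass splitting, $T$ grows by 37% and the predicted $W$ mass by about 10 MeV, more than the present experimental error. With the 2026 electroweak fit, the allowed splitting at this mass and coupling shrinks from $-26<\Delta m/{\rm GeV}<30$ to $-22<\Delta m/{\rm GeV}<25$.

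## I. Introduction

The high $W$ mass reported by CDF in 2022 [1] was not confirmed by CMS [2]. The 2026 average without CDF, $80362.5\pm7.7$ MeV, agrees with the indirect value $80355.8\pm6.1$ MeV [3]. Precision data therefore place tight limits on the oblique parameters $S,T,U$ [4], and model predictions should be comparably accurate.

Cheng, He, Huang, Sun and Xing [5] fitted the hypercharge $Y=1$ and $Y=0$ triplet models to the data, combining the tree-level shift of $T$ with the one-loop formulas of Lavoura and Li [6]. Related studies of the CDF result are in Ref. [7]. The full one-loop renormalization of the $Y=1$ model is known [8,9], and recent analyses also work at one loop [10]. At that order the loop contribution depends only on the triplet masses.

Two-loop results exist for other scalar sectors. The closest is that of Hessenberger and Hollik [11], who obtained the gaugeless $\Delta\rho$ in two-doublet models and found that scalar couplings can change it substantially. Haisch, Martellini and Stefanek [12] computed $S$ and $T$ for a real singlet. Two-loop photon self-energies are known for the inert doublet [13] and the real triplet [14]. To my knowledge, neither $S$ nor $T$ has been computed at two loops for the $Y=1$ triplet.

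This paper supplies both, in Eqs. (10) and (11). I use the gaugeless limit [15], which keeps all scalar and Yukawa couplings and drops internal gauge bosons. The triplet vev is kept at tree level. The $Y=0$ model is included for comparison, and I do not improve its prediction at nonzero vev.

Section II contains the models and the calculation. Section III gives the fit, Sec. IV the phenomenology, and Sec. V the conclusion.

## II. The $Y=1$ and $Y=0$ triplets beyond one loop

### A. $Y=1$ triplet scalar

With the quartic couplings of Ref. [5], the potential is

$$
\begin{aligned}
V_{\rm pot}={}&-m_\phi^2\phi^\dagger\phi+\tfrac{\lambda}{4}(\phi^\dagger\phi)^2+(M^2+\lambda_1\phi^\dagger\phi)\,{\rm Tr}\,\Delta^\dagger\Delta+\lambda_2({\rm Tr}\,\Delta^\dagger\Delta)^2\\
&+\lambda_3{\rm Tr}(\Delta^\dagger\Delta\Delta^\dagger\Delta)+\lambda_4\phi^\dagger\Delta\Delta^\dagger\phi+(\mu\,\phi^Ti\tau_2\Delta^\dagger\phi+{\rm h.c.}).
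\end{aligned}\tag{1}
$$

The $\mu$ term induces a vev $v_\Delta$ and the shift $\Delta\rho_{\rm tree}=-2v_\Delta^2/v^2$. I evaluate all loops at $\mu=0$ and neglect the neutrino Yukawa couplings.

Write the triplet as a vector $X$ with isospin generators $T^a$. Its quartic couplings to the doublet are

$$\kappa\,\phi^\dagger\phi\,X^\dagger X+\tfrac12\lambda_4(\phi^\dagger\tau^a\phi)(X^\dagger T^aX),\qquad \kappa=\lambda_1+\lambda_4/2 .$$

I keep the isospin $j$ and hypercharge $Y$ general, assuming that $X$ has no vev and that its number is conserved. The component with $T^3=n$ has squared mass $x_n$ and Higgs coupling $2k_n/v$, where

$$x_n=x+n\delta,\qquad k_n=k+n\delta,\qquad \delta=-\lambda_4v^2/4,\qquad k=\kappa v^2/2 .\tag{2}$$

For the triplet, $n=1,0,-1$ are $H^{++}$, $H^+$ and the neutral state. With $\phi=(v+h+i\pi^a\tau^a)(0,1)^T/\sqrt2$, the cubic vertices are $(2/v)\varphi_\alpha X^\dagger C_\alpha X$, where $\varphi_\alpha=(h,\pi^a)$ and

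$$C_h=k+\delta T^3,\qquad C_1=\delta T^2,\qquad C_2=-\delta T^1,\qquad C_3=0.\tag{3}$$

I use $x_h=m_h^2$, $\Lambda=4\pi v$, $\tau={\rm tr}(T^3)^2$ and $u_{nn'}=|T^1_{nn'}|^2$. The only nonzero $u$'s are $u_{n,n+1}=u_{n+1,n}=(j-n)(j+n+1)/4$. For the triplet they equal $1/2$, and $\tau=2$.

In the gaugeless limit, $S$ and $T$ follow from the Euclidean one-particle-irreducible vacuum functional $\Gamma$ in background gauge fields. A constant field $A_\mu$ along $T^a$ gives $\Gamma\supset F_a^2A^2/8$ per unit volume. Then $\rho=F_1^2/F_3^2$ and $F_1^2=1/(\sqrt2G_F)\equiv v^2$, so

$$\alpha T=\Delta\rho\equiv1-1/\rho=(F_1^2-F_3^2)/v^2 .$$

Backgrounds $\mathcal W$ and $\mathcal B$ along $T^3$ and $Y$ give $\Gamma\supset(S/32\pi)\mathcal W_{\mu\nu}\mathcal B_{\mu\nu}$. Standard Model terms are subtracted throughout. The one-loop results are [6]

$$\Delta\rho^{(1)}=\frac{2}{\Lambda^2}\sum_{n,n'}u_{nn'}\,\eta(x_n,x_{n'}),\qquad S^{(1)}=-\frac{Y}{3\pi}\sum_n n\ln x_n,\tag{4}$$

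with $\eta(a,b)=a+b-2ab\ln(a/b)/(a-b)$.

**Loop functions**

Let $d=4-2\epsilon$ and $D_a(p)=1/(p^2+a)$. The measure $\int_p$ is $16\pi^2$ times the usual one, with $\overline{\rm MS}$ scale $Q$. The one-loop bubble at $p^2=-s$ is $1/\epsilon+B_0$, where

$$B_0(b,c;s)=-\int_0^1dy\,\ln\frac{|yb+(1-y)c-y(1-y)s|}{Q^2}.$$

The bare two-loop vacuum integral has the form [16]

$$\mathbf I(a,b,c)=I(a,b,c)+\frac{\mathbf J_a+\mathbf J_b+\mathbf J_c}{\epsilon}+\frac{(a+b+c)(1-\epsilon)}{2\epsilon^2},\tag{5}$$

where $\mathbf J_a=\int_pD_a\propto a^{1-\epsilon}$ and $I$ is finite. The results below are built from $B_0$ and the function

$$\Omega(a,b,c)=a\,\partial_a^2I=2a\int_pD_a^3\,B_0(b,c;-p^2).$$

Differentiating the known $I$ gives

$$\Omega=1+\frac{4abc\,\Psi+\sum_{\rm cyc}a(b+c-a)\ln(a/Q^2)}{\Delta_K},\qquad \Psi=\frac{\sum_i{\rm Cl}_2(2\theta_i)}{\sqrt{-\Delta_K}}.\tag{6}$$

Here $\Delta_K=a^2+b^2+c^2-2ab-2ac-2bc$, and $\theta_i$ are the angles of the triangle with sides $\sqrt a,\sqrt b,\sqrt c$. For $\Delta_K>0$ one continues analytically. The function $\Omega$ is symmetric, and $\Omega(a,b,0)=B_0(a,b;0)$.

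With $a_s=a+s(b-a)$, and likewise for primed variables, define

$$
\begin{aligned}
K(a,b;a',b';c)&=\int_0^1\!ds\int_0^1\!ds'\,\big[2\Omega(a_s,a'_{s'},c)-1\big],\\
V(a,b;y,z)&=\int_pD_a^2D_b\big[B_0(y,z;-p^2)-B_0(y,z;a)\big]\\
&=\int_0^1\!ds\,\frac{1-s}{a_s}\big[\Omega(a_s,y,z)-B_0(y,z;a)\big],\\
P(a,b;y,z)&=\tfrac12-B_0(y,z;a)-2b\,V(a,b;y,z),\\
\sigma(a;y,z)&=\big[\Omega(a,y,z)-B_0(y,z;a)\big]/a-\partial_a\Omega(a,y,z).
\end{aligned}\tag{7}
$$

Two integrals will be needed. Multiplying a position-space propagator by the squared separation $\zeta^2$ acts on it as $4(a\partial_a^2+\epsilon\partial_a)$. This operator annihilates $\mathbf J_a$. By Eq. (5), the $\zeta^2$ moment of three propagators is therefore $4\Omega+2/\epsilon-2$. Using $D_aD_b=\int_0^1 ds\,D_{a_s}^2$ and $2p_\mu D^2=-\partial D/\partial p_\mu$, one finds

$$\int_p\int_{p'}2p\cdot p'\,[D_aD_b](p)\,[D_{a'}D_{b'}](p')\,D_c(p-p')=\frac1\epsilon+K.\tag{8}$$

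Next, let $\hat B(p)$ be the $d$-dimensional $(y,z)$ bubble minus its value at $p^2=-a$. Differentiating Eq. (5) once gives $\epsilon\int_pD_a^2\hat B=-1/(2\epsilon)+1/2-B_0(y,z;a)$. Hence

$$\int_p\big(\epsilon D_a^2-2bD_a^2D_b\big)\hat B=-\frac1{2\epsilon}+P.\tag{9}$$

**Two-loop results**

Let Eq. (4) be evaluated with pole masses. The two-loop term in $\Delta\rho$ is $\Delta\rho^{(2)}=-16\,\mathcal R/\Lambda^4$, with

$$
\boxed{\begin{aligned}
\mathcal R={}&\sum_{n,n'}u_{nn'}\Big\{-\tfrac14\delta^2x_h\,V(0,x_h;x_n,x_{n'})\\
&\quad-k_n(x_{n'}-x_n)\,K(x_n,x_{n'};0,x_h;x_n)\\
&\quad+\tfrac12k_nk_{n'}\,K(x_n,x_{n'};x_n,x_{n'};x_h)\\
&\quad+k_n^2P(x_n,x_{n'};x_n,x_h)+2\delta^2\sum_lu_{nl}P(x_n,x_{n'};x_l,0)\Big\}\\
&+4\delta^2\sum_nu_{n-1,n}u_{n,n+1}\,K(x_{n-1},x_n;x_n,x_{n+1};0).
\end{aligned}}\tag{10}
$$

The two-loop term in $S$ is

$$
\boxed{\begin{aligned}
S^{(2)}=\frac{2}{3\pi\Lambda^2}\Big\{&\sum_nk_n^2\Big[2Yn\,\sigma(x_n;x_n,x_h)-\tfrac12V(x_h,0;x_n,x_n)\Big]\\
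&+\sum_{n,n'}u_{nn'}\Big[4Yn\,\delta^2\sigma(x_n;x_{n'},0)-\tfrac23\eta(x_n,x_{n'})\\
&\qquad+(n'-n)(n-Y)\,\delta^2\,\partial_{x_n}\Omega(x_n,x_{n'},0)\Big]\Big\}.
\end{aligned}}\tag{11}
$$

In both formulas the equally spaced masses (2) suffice. I assume $x_h<4x_n$.

**Reduction to one topology**

The two-loop vacuum diagrams containing $X$ are figure-eights and the sunset with two vertices (3). None contains a fermion, because $X$ has no Yukawa coupling.

A propagator with coincident endpoints has no term linear in a transverse background, since such a term could only be proportional to $\partial\cdot A$. At second order in the background, a figure-eight therefore equals the one-loop functional with a constant mass shift. It is absorbed when Eq. (4) is written in pole masses. The couplings $\lambda_{2,3}$ occur only in figure-eights, so they disappear.

The rest of the conversion to pole masses subtracts, for each line of the sunset, the on-shell value of the bubble formed by the other two lines. This includes the Goldstone bosons, which are massless at the true minimum. The sunset is

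$$\Gamma_{\rm sun}=-\frac{2}{v^2(16\pi^2)^2}\int_p\int_q G^\phi_{\alpha\beta}(q)\,{\rm tr}\big[C_\alpha G^X(p)\,C_\beta G^X(p+q)\big],\tag{12}$$

where $G^\phi$ and $G^X$ are the propagators in the background.

**Derivation of $\Delta\rho^{(2)}$**

By Eq. (12), $\mathcal R$ is the coefficient of $A^2$ in the subtracted integral for $A$ along $T^1$, minus that for $A$ along $T^3$. For the latter, electromagnetic gauge invariance allows $T^3$ to be replaced by $-Y$. All components of $X$ then carry the same charge, and a momentum shift removes $A$ from the $X$ loop.

For $A$ along $T^1$, expand $G^X=[(p+AT^1)^2+x+\delta T^3]^{-1}$. Writing $D_{(n)}=D_{x_n}$ and averaging over the direction of $p$ at second order,

$$
\begin{aligned}
G^{X(1)}_{nn'}&=-2p\cdot A\;T^1_{nn'}D_{(n)}D_{(n')},\\
G^{X(2)}_{nn}&=\frac{2A^2}{d}\sum_{n'}u_{nn'}\big(\epsilon D_{(n)}^2-2x_{n'}D_{(n)}^2D_{(n')}\big).
\end{aligned}
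$$

Off-diagonal entries of $G^{X(2)}$ do not contribute, by charge conservation.

In the doublet, each generator joins the four real fields into two pairs $(\alpha,\bar\alpha)$, with matrix elements $\pm i/2$. This gives

$$G^{\phi(2)}_{\alpha\alpha}=A^2\Big(-\tfrac14D_\alpha^2+\frac{q^2}{d}D_\alpha^2D_{\bar\alpha}\Big),\qquad G^{\phi(1)}_{h\pi^1}=-G^{\phi(1)}_{\pi^1h}=-i\,q\cdot A\,D_{x_h}D_0,$$

where the second relation is for $A$ along $T^1$. The two powers of $A$ can be placed in four ways. Each yields a common factor $4/d$.

*(a) Both on the doublet line.* Among the fields that couple to $X$, only $\pi^1$ has partners of different mass in the two backgrounds, namely $h$ for $T^1$ and $\pi^2$ for $T^3$. The difference is $-(x_h/d)D_0^2D_{x_h}$. It multiplies the subtracted bubble $\delta^2\sum u_{nn'}[B_0(x_n,x_{n'};-q^2)-B_0(x_n,x_{n'};0)]$. This gives the first line of Eq. (10).

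*(b) One on the doublet line and one on an $X$ line.* Only $h$–$\pi^1$ mixing contributes, since $C_3=0$. Using $T^1_{nn'}T^2_{n'n}=-i(n'-n)u_{nn'}$, the four equal placements sum to

$$\frac8d\sum_{n,n'}u_{nn'}k_n(x_{n'}-x_n)\int_p\int_q p\cdot q\,[D_{(n)}D_{(n')}](p)\,[D_0D_{x_h}](q)\,D_{(n)}(p+q).$$

After $q\to-q$, Eq. (8) gives the second line.

*(c) One on each $X$ line.* Set $p'=p+q$. For Goldstone exchange use $T^1\otimes T^1+T^2\otimes T^2=\frac12(T^+\otimes T^-+T^-\otimes T^+)$. The integrand is $(4/d)\,p\cdot p'$ times

$$
\begin{aligned}
&\sum_{n,n'}u_{nn'}k_nk_{n'}[D_{(n)}D_{(n')}](p)\,[D_{(n)}D_{(n')}](p')\,D_{x_h}(q)\\
&+8\delta^2\sum_nu_{n-1,n}u_{n,n+1}[D_{(n-1)}D_{(n)}](p)\,[D_{(n)}D_{(n+1)}](p')\,D_0(q).
\end{aligned}
$$

Equation (8) gives the third and last lines.

*(d) Both on one $X$ line.* Here $2G^{X(2)}_{nn}$ multiplies the self-energy of $X_n$. That self-energy is $k_n^2$ times the $(x_n,x_h)$ bubble plus $2\delta^2\sum_lu_{nl}$ times the $(x_l,0)$ bubble. Equation (9) gives the fourth line.

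It remains to collect the poles of Eqs. (8) and (9). For each pair of neighbours, class (b) gives $u\delta^2/\epsilon$, and Higgs exchange in (c) and (d) gives $-u\delta^2/(2\epsilon)$. Adding Goldstone exchange, the total is

$$\frac{\delta^2}{\epsilon}\Big[\frac12\sum_nu_{n,n+1}-\sum_n(u_{n,n+1}-u_{n-1,n})^2\Big]=\frac{\delta^2}{\epsilon}\Big[\frac\tau4-\frac\tau4\Big]=0,\tag{13}$$

because $u_{n,n+1}-u_{n-1,n}=-n/2$. The common factor $4/d$ can now be set to one, and Eq. (10) follows.

**Derivation of $S^{(2)}$**

The backgrounds are now abelian. A line of squared mass $a$ in a transverse field $\mathcal A$ with strength $f$ has the heat-kernel expansion [17]

$$e^{-i\int\mathcal A}\Big[1+\frac i6\zeta_\mu(\partial_\nu f_{\nu\mu})\,\partial_a-\frac{f^2}{12}\partial_a^2+\frac{(f_{\mu\nu}\zeta_\nu)^2}{12}\partial_a\Big]D_a(\zeta).$$

The phase is taken along the straight path, and $f^2=f_{\mu\nu}f_{\mu\nu}$.

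Multiply three such lines with a common orientation, and let $\mathcal A=\sum_i\mathcal A_i$ and $f=\sum_if_i$. The phase is $\zeta\cdot\mathcal A+(\zeta\cdot\partial)^2\zeta\cdot\mathcal A/24+\dots$, evaluated at the midpoint. Under a mass derivative the $\zeta^2$ moment is $4\Omega$, and the $\zeta^4$ moment is $16a\partial_a^2\Omega$. After the mass subtractions, the two-derivative part of the product is

$$-\frac1{12}\Big\{\sum_i\big[\sigma_i f_i^2+(f\cdot f_i)\,\partial_i\Omega\big]-\frac16f^2\,a\partial_a^2\Omega\Big\}.\tag{14}$$

Here $\partial_i$ differentiates with respect to the squared mass of line $i$, and $\sigma_i$ has that mass as its first argument. The three terms come from the field-strength corrections to each line, from the phase times $\partial_\nu f_{\nu\mu}$, and from the squared phase.

*Higgs exchange, fields on the $X$ lines.* The lines carry $\pm(n\mathcal W+Y\mathcal B)$, so $f=0$ and the coefficient of $\mathcal W_{\mu\nu}\mathcal B_{\mu\nu}$ in $f_i^2$ is $2nY$. Equations (12) and (14) give the first term of Eq. (11).

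*Higgs exchange, fields on the Higgs line.* This dresses the Higgs propagator in the Standard Model loop, whose contribution to $S$ is $(\ln x_h)/12\pi$ plus a constant. A dispersive treatment of such graphs also appears in Ref. [12]. If $\varrho(s)$ is the spectral density of the $X_n$ bubble, the propagator changes by

$$\frac{4k_n^2}{\Lambda^2}\int ds\,\varrho(s)\,\frac{D_s-D_{x_h}}{(s-x_h)^2}.$$

The first form of $V$ in Eq. (7) gives $\int ds\,\varrho\ln(s/x_h)/(s-x_h)^2=-V(x_h,0;x_n,x_n)$. This yields the second term. There is no mixed term, because $G^\phi_{hh}$ has no part linear in the background.

*Goldstone exchange.* For $n'=n+1$, the product of propagators enters $\Gamma$ with weight $-8\delta^2u_{nn'}/[v^2(16\pi^2)^2]$. The three fields are

$$n\mathcal W+Y\mathcal B,\qquad -(n'\mathcal W+Y\mathcal B),\qquad (\mathcal W+\mathcal B)/2,$$

and their sum is $(\mathcal B-\mathcal W)/2$. The $\mathcal W\mathcal B$ coefficients are

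$$f_i^2:\ 2nY,\ 2n'Y,\ \tfrac12;\qquad f\cdot f_i:\ \tfrac12(n-Y),\ -\tfrac12(n'-Y),\ 0;\qquad f^2:\ -\tfrac12 .$$

Give the Goldstone a small squared mass $a$. Then $\Omega=B_0+2B_0'\,a\ln a+O(a)$, where $B_0'=\partial_sB_0(x_n,x_{n'};0)=\eta/(2\delta^2)$. As $a\to0$, $\sigma_3\to-3B_0'$ and $a\partial_a^2\Omega\to2B_0'$. The only infrared-divergent quantity, $\partial_3\Omega$, has coefficient zero. Inserting these values in Eq. (14) gives the remaining terms of Eq. (11).

**Small mass splitting**

For the triplet, take $x=m_{H^+}^2\equiv m^2$ and $\delta=(x_1-x_{-1})/2$. The one-loop departure from equal spacing [8] is of order $\delta^2$ and does not affect the terms kept here. Set $t=x_h/x$ and $r=k/x$, and choose $Q^2=x=1$. Let a dot denote $t\,d/dt$, and define

$$
\begin{aligned}
\psi&=\Psi(1,1,t)=\frac{2\,{\rm Cl}_2\big(2\arcsin(\sqrt t/2)\big)}{\sqrt{t(4-t)}},\qquad E=2\psi+\ln t-2,\\
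\omega&=\Omega(1,1,t)=\frac{t(\ln t-1)-2E}{4-t}=-\frac{d(tE)}{dt},\\
\beta&=B_0(1,t;1)=2-\tfrac t2\ln t-\sqrt{t(4-t)}\,\arccos(\sqrt t/2),\\
\gamma&=-\sigma(1;1,t)=\beta-\omega-\tfrac12(1+\dot\omega).
\end{aligned}
$$

Subscripts on $\Omega$ denote derivatives at $(1,1,t)$. Scaling gives $\Omega_a=-(1+\dot\omega)/2$ and $\Omega_{aa}+\Omega_{ab}=(1+\dot\omega+\ddot\omega)/2$. For neighbouring squared masses $a,b=1\mp\delta/2$, Taylor expansion of Eq. (7) gives

$$
\begin{aligned}
K(a,b;a,b;t)&=2\omega-1+\tfrac16\Omega_{aa}\delta^2+\dots,\\
K(a,b;0,t;a)&=-2E-1+\tfrac12(1+\omega+E)\delta+\dots,\\
P(a,b;a,t)&=\tfrac12-\omega+\tfrac23\gamma\delta
+\Big[\tfrac{\beta-\omega}{6}+\tfrac{1+\dot\beta}{3}+\tfrac{\Omega_a}{2}-\tfrac{\Omega_{aa}}{6}-\tfrac{\Omega_{ab}}{12}\Big]\delta^2+\dots,\\
t\,V(0,t;1,1)&=2E-t\psi .
\end{aligned}
$$

The Goldstone-exchange terms of Eq. (10) add up to $\tau\delta^2/4$ at this order. Shifts of the midpoint of each pair cancel in the sum over $n$. Dividing by $\Delta\rho^{(1)}\simeq2\tau\delta^2/(3x\Lambda^2)$ and $S^{(1)}\simeq-Y\tau\delta/(3\pi x)$, one obtains

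$$
\begin{aligned}
\Delta\rho&=K_T\,\Delta\rho^{(1)},& K_T&=1+\frac{x}{\Lambda^2}\big(c_0+c_1r+c_2r^2\big),\\
S&=K_S\,S^{(1)}+S_{\rm even},& K_S&=1+\frac{x}{\Lambda^2}\big(s_1r+s_2r^2\big).
\end{aligned}\tag{15}
$$

The coefficients are

$$
\begin{aligned}
c_0&=36E+12\omega-6t\psi, & s_1&=8\gamma,\\
c_1&=12(1+\omega+E)+16\gamma, & s_2&=-4(\gamma+\dot\gamma),\\
c_2&=-1-4\beta-8\dot\beta+4\omega+7\dot\omega+\ddot\omega .
\end{aligned}\tag{16}
$$

The terms omitted from $K_{T,S}$ carry an extra factor $\delta^2/x^2$, times at most a logarithm. The part $S_{\rm even}$ is independent of $Y$ and even in $\delta$. For $\delta=0$ and $t\ll1$ it is

$$S_{\rm even}=\frac{(2j+1)\kappa^2v^2}{1152\pi^3m^2}\Big(\ln\frac{m^2}{m_h^2}+\frac83\Big).\tag{17}$$

**Table I.** The coefficients (16) for $m_h=125$ GeV. They do not depend on $j$.

| $m$ (GeV) | $c_0$ | $c_1$ | $c_2$ | $s_1$ | $s_2$ |
|---|---|---|---|---|---|
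| 250 | −0.59 | 22.2 | −3.3 | 5.7 | −2.0 |
| 500 | −0.22 | 27.3 | −5.2 | 7.9 | −3.2 |
| 1000 | −0.08 | 31.0 | −6.7 | 9.6 | −4.3 |
| 2000 | −0.02 | 33.2 | −7.7 | 10.6 | −5.0 |
| $t\to0$ | $t(\ln t-\frac23)$ | 36 | −9 | 12 | −6 |

For a heavy multiplet at fixed couplings,

$$K_T\to1+\frac{18\kappa}{16\pi^2}+\frac{m_h^2}{\Lambda^2}\Big(\ln\frac{m_h^2}{m^2}-\frac23\Big),\qquad K_S\to1+\frac{6\kappa}{16\pi^2}.\tag{18}$$

The relative correction thus survives as $m\to\infty$. Of the coefficient 18, a part 16 comes from expressing $\lambda_4$ through the physical mass splitting.

The linear coefficients $c_1$ and $s_1$ are positive at every mass. First,

$$\Omega-a\partial_a\Omega=6a^2\int_pD_a^4B_0(b,c;-p^2)$$

is an average of $B_0$ over spacelike momenta, with unit total weight. Since $B_0$ increases with $s$ below threshold, $\gamma>0$. Second, $1+\omega+E=-2\int_0^1ds\,\Omega_a(1,1,st)$. This is positive because $B_0$, and hence the symmetric function $\Omega$, decreases with each mass.

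**Checks**

Besides the pole cancellation (13), there are three comparisons with published results.

1. The logarithm in Eq. (18) is fixed by renormalization-group running from $m$ to $m_h$. The dimension-six coefficient that generates $T$ obeys $16\pi^2\,dC_{HD}/d\ln Q\supset3\lambda C_{HD}$ [18], with $\lambda=2m_h^2/v^2$. The splitting obeys $16\pi^2\,d\lambda_4/d\ln Q\supset\lambda\lambda_4$ [5]. The ratio $C_{HD}/\lambda_4^2$ therefore acquires $(3-2)(m_h^2/\Lambda^2)\ln t$, as found.

2. Dividing Eq. (17) by the number $2(2j+1)$ of real fields reproduces the $m_Z\to0$ limit of the singlet result, Eq. (3.12) of Ref. [12], including the constant $8/3$.

3. For one state of unit charge, with $x_h=0$ and no mass subtraction, Eq. (14) gives the photon polarization
$$\frac{e^2}{(16\pi^2)^2}\,\frac{2k^2}{3v^2x}\Big[\frac2\epsilon+1-4\ln\frac{x}{Q^2}\Big].$$
This is Eq. (B1) of Ref. [13].

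The case $j=1/2$ of Eq. (10) lies within the scope of Ref. [11]. I have not compared it with their expressions.

### B. Triplet scalar with $Y=0$

For the real triplet $\Sigma$, the cubic term $\phi^\dagger\Sigma\phi$ induces a vev $v_\Sigma$ and the shift $\Delta\rho_{\rm tree}=4v_\Sigma^2/v^2$. Without this term the potential has an $O(4)\times O(3)$ symmetry, so $\delta=0$ and the gaugeless $\Delta\rho^{(2)}$ vanishes. Then $S^{(2)}$ is half of Eq. (11) at $\delta=Y=0$, with $\kappa$ the portal coupling $a_2$ of Ref. [5]. This is three times the singlet value. The large correction (18) has no counterpart here.

## III. Electroweak fit

I use the 2026 Gfitter result for $U=0$, which is $S=0.01\pm0.07$ and $T=0.02\pm0.05$ with correlation $0.94$ [3]. The one-loop $U$ is of order $\delta^2/x^2$ or $m_Z^2/x$ and is neglected. In the Gaussian approximation,

$$\Delta\chi^2=\Big(\frac{S-0.01}{0.07}\Big)^2+\Big(\frac{T-0.671\,S-0.0133}{0.0171}\Big)^2 .\tag{19}$$

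The $Y=1$ best fit of Ref. [5], $(S,T)=(0.15,0.22)$, now has $\Delta\chi^2\approx43$. This is due to the change in the data.

Define $\Delta m=-\delta/(2m)$, which equals $m_{H^+}-m_{H^{++}}$ at first order. With $v=246.22$ GeV and $\alpha=1/128$, Eq. (15) becomes

$$T=K_T\Big(\frac{\Delta m}{118.4\ {\rm GeV}}\Big)^2-\frac{2v_\Delta^2}{\alpha v^2},\qquad S=K_S\,\frac{4\Delta m}{3\pi m}.\tag{20}$$

The small term $S_{\rm even}$ is discussed in Sec. IV. Equations (19) and (20) give the fit in closed form. It depends on $\kappa$ as well as on the three parameters used in Ref. [5].

Table II lists the solutions of $\Delta\chi^2<5.99$ for negligible $v_\Delta$. A vev of several GeV can cancel the loop term in $T$ and relax these limits, as at one loop.

**Table II.** Ranges of $\Delta m$ inside the 95% region of the $(S,T)$ fit. The rounding of the inputs affects the absolute ranges by several percent, and their ratios much less.

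| $m$ (GeV) | $\kappa$ | $K_T$ | $K_S$ | One loop (GeV) | Two loops (GeV) |
|---|---|---|---|---|---|
| 500 | 1 | 1.08 | 1.02 | (−23.9, 32.0) | (−23.1, 30.8) |
| 1000 | 2 | 1.19 | 1.06 | (−25.8, 29.9) | (−23.7, 27.4) |
| 1000 | 4 | 1.37 | 1.11 | (−25.8, 29.9) | (−22.1, 25.4) |
| 2000 | 4 | 1.41 | 1.13 | (−26.8, 28.8) | (−22.6, 24.2) |

## IV. Phenomenology

### A. The $Y=1$ model

**Vacuum stability and unitarity**

A potential bounded from below requires [5]

$$\kappa\ge\tfrac12|\lambda_4|-\sqrt{\lambda(\lambda_2+\lambda_3)},\qquad \lambda_4=8m\,\Delta m/v^2 .$$

A heavy triplet with a sizeable splitting is thus pushed towards positive $\kappa$, where the correction raises $T$. All points in Table II are bounded from below for $\lambda_2=0.1$ and $\lambda_3=0$. Their scalar scattering eigenvalues [9] are then below 12, well inside the unitarity limit $8\pi$.

**Higgs data**

For heavy charged scalars, the one-loop diphoton rate relative to the Standard Model is approximately $[1-(4k_1/x_1+k_0/x_0)/19.5]^2$. It lies between 0.9 and 1 for the points in Table II. I have not included it in the fit.

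**$W$ mass**

The oblique shift is [4]

$$\frac{\delta m_W}{m_W}=\frac{\alpha\,(c_W^2T-S/2)}{2(c_W^2-s_W^2)}.$$

Take $m=1$ TeV, $\kappa=4$ and $\Delta m=30$ GeV. The two-loop terms add $0.024$ to $T$ and $0.0015$ to $S$, which raises $m_W$ by about 10 MeV. This exceeds both the experimental error of 7.7 MeV and the 4 MeV theory error of the Standard Model prediction [3]. The point moves from the edge of the 95% region to $\Delta\chi^2\approx15$.

**Terms not included**

Two-loop graphs with internal gauge bosons are outside this calculation. The $\delta$-independent terms of order $\kappa^2$, including $S_{\rm even}$, can be estimated as six times the singlet result [12]. At $m=1$ TeV and $\kappa=4$ this gives $T\approx-1\times10^{-3}$ and $S\approx6\times10^{-4}$, which would move the limits by less than 2%. The $\delta$-dependent gauge terms and the three-loop terms remain uncomputed. A rough estimate of the latter is $(K_T-1)^2$, about 15% of the one-loop $T$ at $\kappa=4$.

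### B. The $Y=0$ model

With $S\simeq0$ and the tree-level $T$, Eq. (19) gives $v_\Sigma<2.6$ GeV. The value $3.86$ GeV preferred in Ref. [5] is excluded by the newer data, independently of the two-loop calculation.

## V. Conclusion

Equations (10) and (11) extend the $S$ and $T$ parameters of the type-II seesaw triplet to two loops in the gaugeless limit, with full dependence on the scalar masses. They also apply to other complex multiplets with a conserved number. At fixed pole masses the only new parameter is $\kappa=\lambda_1+\lambda_4/2$.

For a TeV triplet, each unit of $\kappa$ raises $T$ by about 10%. At $\kappa=4$ the limits on the mass splitting tighten by about 15%, and the shift in $m_W$ can exceed the experimental error. Precision limits on a heavy triplet should therefore be quoted as functions of $\kappa$, which Eqs. (15) and (16) make possible with one multiplicative factor each for $S$ and $T$.

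## References

[1] CDF Collaboration, Science **376**, 170 (2022).

[2] CMS Collaboration, Nature **652**, 321 (2026), arXiv:2412.13872.

[3] Y. Fischer et al. (Gfitter), arXiv:2607.09861.

[4] M. E. Peskin and T. Takeuchi, Phys. Rev. D **46**, 381 (1992).

[5] Y. Cheng, X.-G. He, F. Huang, J. Sun and Z.-P. Xing, Nucl. Phys. B **989**, 116118 (2023), arXiv:2208.06760.

[6] L. Lavoura and L.-F. Li, Phys. Rev. D **49**, 1409 (1994).

[7] J. Heeck, arXiv:2204.10274; S. Kanemura and K. Yagyu, arXiv:2204.07511; J. Butterworth et al., arXiv:2210.13496.

[8] S. Kanemura and K. Yagyu, arXiv:1201.6287; M. Aoki, S. Kanemura, M. Kikuchi and K. Yagyu, arXiv:1204.1951 and arXiv:1211.6029.

[9] M. Aiko, S. Kanemura, M. Kikuchi, K. Sakurai, S. Taniguchi and K. Yagyu, arXiv:2601.15983.

[10] S. Ashanujjaman, P. S. B. Dev, J. Huang and S. Zhou, arXiv:2512.07532; C.-W. Chiang, arXiv:2611.01634.

[11] S. Hessenberger and W. Hollik, Eur. Phys. J. C **77**, 178 (2017), arXiv:1607.04610.

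[12] U. Haisch, S. Martellini and B. A. Stefanek, arXiv:2611.15807.

[13] M. Aiko, J. Braathen and S. Kanemura, arXiv:2307.14976.

[14] G. Degrassi and P. Slavich, Eur. Phys. J. C (2025), doi:10.1140/epjc/s10052-025-13758-1.

[15] R. S. Lytel, Phys. Rev. D **22**, 505 (1980); R. Barbieri, M. Beccaria, P. Ciafaloni, G. Curci and A. Viceré, Nucl. Phys. B **409**, 105 (1993).

[16] C. Ford, I. Jack and D. R. T. Jones, Nucl. Phys. B **387**, 373 (1992); A. I. Davydychev and J. B. Tausk, Nucl. Phys. B **397**, 123 (1993); S. P. Martin, Phys. Rev. D **65**, 116003 (2002).

[17] J. Schwinger, Phys. Rev. **82**, 664 (1951); B. S. DeWitt, *Dynamical Theory of Groups and Fields* (Gordon and Breach, 1965).

[18] E. E. Jenkins, A. V. Manohar and M. Trott, JHEP **10**, 087 (2013), arXiv:1308.2627. Their quartic coupling equals $\lambda/4$ in the notation used here.
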